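\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{exmp}{Example}[section]
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Co}{C_0^{\infty}}
\newcommand{\Kd}{K_{\Delta}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\begin{document}
\title{On the Feynman path integral for polynomially growing electromagnetic potentials: a short proof and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ichinose stated that broken line approximations of the Feynman path integral are stable and convergent in $L^2$ for polynomially growing potentials, under either of two hypotheses on the magnetic field. Under the first hypothesis, and under a weaker one, we give a short proof of all his conclusions. The only non-elementary tool is the Calder\'on--Vaillancourt theorem. Under the second hypothesis the statement is false, and we give explicit counterexamples. In his polynomial example with a static vector potential, the conclusions hold exactly when the magnetic field carries no current.
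\end{abstract}

\section{Introduction}
Fix $T>0$ and a mass $m>0$, and take the Planck constant and the charge to be $1$. To a potential $(V(t,x),A(t,x))\in\bR\times\bR^d$ on $[0,T]\times\bR^d$ we attach
\begin{equation}\label{fields}
E=-\partial_tA-\nabla V,\qquad B_{jk}=\partial_{x_j}A_k-\partial_{x_k}A_j,\qquad J_k=\sum_{j=1}^d\partial_{x_j}B_{jk}.
\end{equation}
We regard $B$ as an antisymmetric matrix and call $J$ the \emph{current}. For $d=3$ it is minus the curl of the magnetic field. The action of a path $q$ is
\[
S(t,s;q)=\int_s^t\Bigl(\frac m2|\dot q(\tau)|^2+\dot q(\tau)\cdot A(\tau,q(\tau))-V(\tau,q(\tau))\Bigr)d\tau ,
\]
and the Schr\"odinger equation, understood in the sense of distributions, is
\begin{equation}\label{schr}
i\partial_tu=H(t)u,\qquad H(t)=-\frac1{2m}(\nabla-iA)^2+V .
\end{equation}
The norm and inner product of $L^2=L^2(\bR^d)$ are $\|\cdot\|$ and $(\cdot,\cdot)$. The problem is to obtain the solution of \eqref{schr} as the limit of Feynman's integrals \cite{Feynman} of $e^{iS}$ over broken line paths. The model case is
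\begin{equation}\label{poly}
V=|x|^{2l+2}+\sum_{|\alpha|\le 2l+1}a_\alpha(t)x^\alpha,\qquad
A_j=\sum_{|\alpha|\le l}b_{j\alpha}(t)x^\alpha ,
\end{equation}
with an integer $l\ge0$ and real coefficients in $C^1([0,T])$.

For potentials of at most quadratic growth, broken line paths were treated by Ichinose \cite{I97,I99}, and piecewise classical paths by Fujiwara \cite{Fujiwara} and Nicola \cite{Nicola}. Faster growth was allowed by Nelson \cite{Nelson}, who replaced the action by a Riemann sum, and by Daubechies and Klauder \cite{DK} and Albeverio and Mazzucchi \cite{AM}, who used other definitions of the integral. The exact action along broken lines for potentials such as \eqref{poly} is the subject of Theorem 2.1 of Ichinose \cite{I19}. The later paper \cite{I23} follows the same method.

That theorem offers a choice of two hypotheses: (a) the spatial derivatives of $B$ decay, or (b) the spatial derivatives of $\partial_tB$ satisfy certain bounds. \emph{It cannot be proved as stated, because it is false under} (b). Theorem \ref{neg} below shows this; we know of no earlier correction. Theorem \ref{main} proves all four of its conclusions under a hypothesis which contains the whole of case (a), and also \eqref{poly} when $J=0$. The variants in \cite{I19} for spin and for several particles are not treated here.

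From \cite{I97,I19} we keep the division of the proof into stability and consistency of the one-step operator $\cC(t,s)$, the reduction of $\cC^*\cC$ to a pseudo-differential operator by a change of variables (Kuranishi's device), and the observation that convexity of the potential gives the Jacobian a favourable sign. The proof becomes shorter for three reasons.
\begin{enumerate}
\item[(1)] One integration by parts expresses the gradient of the action through the Lorentz force. This gradient is a strongly monotone map, and its estimates serve for both stability and consistency. Stokes' theorem, Faraday's law and Hadamard's inverse function theorem are not needed.
\item[(2)] Consistency is needed only on $\Co$, where it follows from Taylor's formula and integration by parts. This replaces the calculus of operators with growing amplitudes in \S6 of \cite{I19}.
\item[(3)] We compare the path integral with compactly supported approximate solutions. Convergence, existence and uniqueness then follow together, and the theory of \eqref{schr} in weighted Sobolev spaces \cite{IA} is not used. That stability and consistency on a core suffice is the idea of Chernoff's theorem \cite{Chernoff}.
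\end{enumerate}

We quote one result. Let $\cB$ be the class of smooth functions which are bounded together with all their derivatives. For $p\in\cB(\bR^{3d})$, $0<h\le1$ and $f\in\Co$ put
\[
\Op(p)f(x)=(2\pi h)^{-d}\int d\xi\int e^{i(x-y)\cdot\xi/h}p(x,\xi,y)f(y)\,dy .
\]

\medskip\noindent
{\bf Theorem 1.A} (Calder\'on--Vaillancourt \cite{CV}; see \cite[\S2.8]{Martinez}). {\it There are $C$ and $n$, depending only on $d$, such that $\|\Op(p)\|_{L^2\to L^2}\le C\max_{|\alpha|\le n}\sup|\partial^\alpha p|$.}
\medskip

The results are stated in \S2 and illustrated in \S3. Stability is proved in \S4, consistency in \S5, and Theorem \ref{main} in \S6. The counterexamples are proved in \S7.

\section{Main theorems}
Throughout, $\partial_x^\alpha\partial_t^kV$ and $\partial_x^\alpha\partial_t^kA$ are continuous on $[0,T]\times\bR^d$ for $k=0,1$ and all $\alpha$. We write $\jp x=(1+|x|^2)^{1/2}$, $\jp{x;y}=(1+|x|^2+|y|^2)^{1/2}$, and $\Sym Y=(Y+{}^tY)/2$ for a real matrix $Y$. The positive constants $c,C,C_\alpha$ may change from line to line.

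Let $\Delta$ be a division $0=\tau_0<\dots<\tau_\nu=t$ with $\nu\ge1$ and mesh $|\Delta|$. Let $q_\Delta$ be the broken line through the points $x^{(j)}$ at the times $\tau_j$, with $x^{(\nu)}=x$. Given a real $\chi\in\Co$ with $\chi(0)=1$, we set $\chi_\epsilon(x)=\chi(\epsilon x)$ and, for $f\in\Co$,
\begin{multline}\label{defK}
\Kd(t,0)f=\lim_{\epsilon\to0+}\prod_{j=1}^{\nu}\Bigl(\frac m{2\pi i(\tau_j-\tau_{j-1})}\Bigr)^{d/2}\\
\times\int e^{iS(t,0;q_\Delta)}f(x^{(0)})\prod_{j=1}^{\nu-1}\chi_\epsilon(x^{(j)})\,dx^{(0)}\cdots dx^{(\nu-1)} .
\end{multline}
The limit is taken in $L^2$, and $\Kd(0,0)f=f$.

\medskip\noindent
{\bf Assumption 2.1.} For some constant $\gamma$ we have $V+\gamma\ge1$ and
\begin{equation}\label{A1}
|\partial_tV|+|\partial_tA|^2\le C(V+\gamma).
\end{equation}

\noindent
{\bf Assumption 2.2.} For some $M\ge0$,
\begin{gather}
-\Sym\partial_xE\ge\bigl(c\jp x^{2M}-C\bigr)I,\label{A2}\\
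|\partial_x^\alpha E|\le C_\alpha\jp x^{2M},\qquad|\partial_x^\alpha A|\le C_\alpha\jp x^{M}\qquad(|\alpha|\ge1).\label{A3}
\end{gather}

\noindent
{\bf Assumption 2.3.} For $\mu=0$ or for some $0<\mu<M$, and with $\delta,\delta_\alpha>0$,
\begin{equation}\label{A4}
|\partial_x^\alpha B|\le C_\alpha\jp x^{\mu-1-\delta_\alpha}\quad(|\alpha|\ge1),\qquad |J|\le C\jp x^{-1-\delta}.
\end{equation}
For $\mu=0$ the second inequality is a consequence of the first.

\begin{thm}\label{main}
Under Assumptions 2.1--2.3 there are $\rho^*>0$ and $K\ge0$ with the following properties, for $t\in[0,T]$ and $|\Delta|\le\rho^*$.
\begin{enumerate}
\item[(1)] The limit \eqref{defK} exists and does not depend on $\chi$. The operator $\Kd(t,0)$ has a unique bounded extension to $L^2$, and
\begin{equation}\label{bound}
\|\Kd(t,0)f\|\le e^{Kt}\|f\|.
\end{equation}
\item[(2)] For each $f\in L^2$ the limit $K(t,0)f=\lim_{|\Delta|\to0}\Kd(t,0)f$ exists in $L^2$, uniformly in $t\in[0,T]$.
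\item[(3)] The function $u(t)=K(t,0)f$ lies in $C([0,T];L^2)$, and it is the only solution of \eqref{schr} in this space with $u(0)=f$.
\item[(4)] Let $\psi\in C^1([0,T]\times\bR^d)$ be real, and define $\Kd'$ by \eqref{defK} for the potential $(V-\partial_t\psi,A+\nabla\psi)$. Then
\[
\Kd'(t,0)f=e^{i\psi(t,\cdot)}\Kd(t,0)\bigl(e^{-i\psi(0,\cdot)}f\bigr)\qquad(f\in L^2),
\]
and the limits are related in the same way.
\end{enumerate}
\end{thm}

\begin{rem}\label{compare}
These are the conclusions of Theorem 2.1 of \cite{I19}. The hypotheses there are our Assumption 2.2, the bounds
\begin{gather*}
V\ge c\jp x^{2M+2}-C,\qquad|\partial_x^\alpha\partial_t^kV|\le C_\alpha\jp x^{2M+2}\quad(k=0,1),\\
|A|\le C\jp x^{M+1-\delta},\qquad|\partial_x^\alpha\partial_tA|\le C_\alpha\jp x^{M+1},
\end{gather*}
which imply Assumption 2.1, and one of the following.
\begin{enumerate}
\item[(a)] Assumption 2.3 with $\mu=0$, and $|\partial_x^\alpha\partial_tB|\le C_\alpha\jp x^M$ for all $\alpha$.
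\item[(b)] For $|\alpha|\ge1$, $|\partial_x^\alpha\partial_tB|$ is at most $C_\alpha\jp x^{-1-\delta_\alpha}$ if $M<1$, and at most $C_\alpha\jp x^{M-1}$ if $M\ge1$.
\end{enumerate}
Thus Theorem \ref{main} contains case (a). Condition (b) holds automatically when $A$ does not depend on $t$.
\end{rem}

\begin{thm}\label{neg}
{\rm(1)} If \eqref{bound} holds for all $f\in\Co$ and all small $t$, with $\nu=1$, then
\begin{equation}\label{nec}
\Bigl|\int_0^1\theta(1-\theta)\,v\cdot J(0,y+\theta v)\,d\theta\Bigr|\le2mK\qquad(y,v\in\bR^d).
\end{equation}
{\rm(2)} Let $d=2$, $V=|x|^2$ and $A=(0,a(x_1))$, where $a\in\Co(\bR)$ is real and $a(r)=r^2$ for $|r|\le1$. This potential satisfies the hypotheses of \cite{I19}, with $M=0$ and {\rm(b)}. But for $\nu=1$ and small $t$,
\[
\sup\{\|\Kd(t,0)f\|:f\in\Co,\ \|f\|=1\}\ge c\,t^{-1/2}.
\]
Hence \eqref{bound} fails. Moreover, $\Kd(t,0)$ cannot extend to bounded operators for which $\Kd(t,0)f$ converges uniformly in $t$, for every $f\in L^2$, to an element of $C([0,T];L^2)$.
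\end{thm}

\begin{rem}
The proof of case (b) in \cite{I19} rests on the identity (5.13) of that paper. It asserts that the flux of $B(s,\cdot)$ through every triangle $x,y,z$ vanishes. For $d=2$ and $B_{12}=1$, however, its left side is $\frac12\det(x-y,z-x)$. Case (a) does not use this identity.
\end{rem}

\section{Examples}
\begin{exmp}
The potential \eqref{poly} satisfies Assumptions 2.1 and 2.2 with $M=l$. Indeed the Hessian of $|x|^{2l+2}$ is at least $(2l+2)|x|^{2l}I$, and the other terms of $\partial_xE$ have lower degree. If $l\le1$, then $B$ is constant in $x$ and Assumption 2.3 holds with $\mu=0$. If $l\ge2$ and $J=0$, it holds with $\mu=l-\frac12$. For instance, $d=3$, $V=|x|^6$, $A=(0,0,x_1^2-x_2^2)$ is covered, although it violates (a).

Conversely, suppose \eqref{bound} holds. The integral in \eqref{nec} is then a bounded polynomial in $(y,v)$, hence constant. Its part of first order in $v$ is $v\cdot J(0,y)/6$, so $J(0,\cdot)=0$. Therefore, for \eqref{poly} with $A$ independent of $t$, \emph{the conclusions of Theorem \ref{main} hold if and only if $J=0$}. In particular \eqref{bound} fails for $d=2$, $V=|x|^6$, $A=(0,x_1^2)$.
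\end{exmp}

\begin{exmp}
For any $M\ge0$ let $d=2$, $V=\jp x^{2M+2}$ and $A=(0,\sin x_1)$. The hypotheses of \cite{I19} hold with (b). For $v=(0,r)$ the integral in \eqref{nec} equals $-(r/6)\sin y_1$, which is unbounded. So case (b) fails for every value of $M$.
\end{exmp}

\section{Stability of $\cC(t,s)$}
For $0\le s<t\le T$ we write
\[
\rho=t-s,\qquad h=\rho/m,\qquad q_\theta=y+\theta(x-y).
\]
We always take $\rho^*\le m$, so that $h\le1$. Constants do not depend on $s$ and $t$. In integrals with respect to $\theta$, potentials and fields are evaluated at $(s+\theta\rho,q_\theta)$ unless other arguments are shown. The action of the segment from $(s,y)$ to $(t,x)$ is
\[
S(x,y)=\frac{|x-y|^2}{2h}+\Gamma(x,y),\qquad\Gamma=\int_0^1\bigl\{(x-y)\cdot A-\rho V\bigr\}d\theta ,
\]
and the one-step operator is
\begin{equation}\label{defC}
\cC(t,s)f(x)=(2\pi ih)^{-d/2}\int e^{iS(x,y)}f(y)\,dy .
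\end{equation}
Differentiate $\Gamma$ in $y$ and subtract the identity $-A(s,y)=\int_0^1\frac d{d\theta}\{(1-\theta)A\}d\theta$. By \eqref{fields} the result is
\begin{equation}\label{lorentz}
\nabla_y\Gamma=-A(s,y)+\rho\int_0^1(1-\theta)E\,d\theta+G,\qquad G=\int_0^1(1-\theta)B(x-y)\,d\theta ,
\end{equation}
where $B(x-y)$ is the matrix $B$ applied to the vector $x-y$. Since $\tr B=0$,
\begin{equation}\label{divG}
\dv_xG=\int_0^1\theta(1-\theta)\,(x-y)\cdot J\,d\theta .
\end{equation}

We need two facts about segments (compare \cite[Lemma 5.3]{I19} and \cite[Lemma 3.5]{I97}):
\begin{gather}
|q_\theta|\ge\tfrac12\max(|x|,|y|)\quad\text{on one of the intervals }[0,\tfrac14],\ [\tfrac34,1],\label{seg1}\\
|x-y|\int_0^1\jp{q_\theta}^{-1-\delta}d\theta\le\int_{\bR}\jp r^{-1-\delta}dr<\infty\qquad(\delta>0).\label{seg2}
\end{gather}
The first is the triangle inequality. For the second, measure arc length $r$ from the point of the line nearest to the origin.

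Put
\[
\Psi(x,y)=-h\nabla_yS=x-y-h\nabla_y\Gamma ,
\]
and let $w(X)=1+h^2\jp X^{2M}$ for any group of variables $X$.

\begin{lem}\label{phase}
Under Assumptions 2.2 and 2.3 there is $\rho^*>0$ such that, for $\rho\le\rho^*$,
\begin{gather}
|\partial_{x,y}^\alpha\Psi|\le C_\alpha w(x,y)\qquad(|\alpha|\ge1),\label{P1}\\
\Sym\partial_x\Psi\ge c\,w(x,y)I,\qquad\det\partial_x\Psi\ge e^{-Ch}.\label{P2}
\end{gather}
\end{lem}
\begin{proof}
By \eqref{A4} and \eqref{seg2}, $|x-y|\int_0^1|\partial_x^\alpha B|d\theta\le C_\alpha\jp{x;y}^\mu$ for $|\alpha|\ge1$. The same estimate at a fixed time, on the segment from $0$ to $x$, gives $|B|\le C\jp x^\mu$. Using also \eqref{divG}, we obtain
\[
|\partial_{x,y}^\alpha G|\le C_\alpha\jp{x;y}^\mu\quad(|\alpha|\ge1),\qquad|\dv_xG|\le C .
\]
Now \eqref{P1} follows from \eqref{lorentz}, \eqref{A3} and $h\jp{x;y}^M\le w(x,y)$.

Next, $\partial_x\Psi=I-h\rho\int_0^1\theta(1-\theta)\partial_xE\,d\theta-h\partial_xG$. So \eqref{A2} and \eqref{seg1} give
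\[
\Sym\partial_x\Psi\ge(1+\omega)I-Z,\qquad\omega=c_1h^2\jp{x;y}^{2M},\quad Z=h\Sym\partial_xG+C_1h^2I,
\]
with constants $c_1,C_1>0$. Here $|\tr Z|\le Ch$. Since $\mu=0$ or $\mu<M$, we also have
\[
\tr Z^2\le Ch^2\jp{x;y}^{2\mu}\le\omega/4+C_2h^2 .
\]
Choose $\rho^*$ so that $C_2h^2\le1/4$. The eigenvalues of $Z/(1+\omega)$ then lie in $[-\frac12,\frac12]$, which proves the first inequality in \eqref{P2}.

If $\Sym Y>0$, then $\det Y\ge\det\Sym Y$. Indeed, a congruence reduces this to the case $\Sym Y=I$, where the eigenvalues of $Y$ have real part $1$. We have $\log(1-\lambda)\ge-\lambda-\lambda^2$ for $|\lambda|\le\frac12$, and $\log(1+\omega)\ge\omega/(1+\omega)$. Hence
\[
\log\det\partial_x\Psi\ge d\log(1+\omega)-\frac{\tr Z}{1+\omega}-\frac{\tr Z^2}{(1+\omega)^2}\ge\frac{\omega-\tr Z^2}{1+\omega}-Ch\ge-C'h.\qedhere
\]
\end{proof}

The next lemma is a standard form of the sharp G\aa rding inequality. It takes the place of \cite[Theorem 13.13]{Zworski}, which is quoted in \cite{I19}. We include the usual proof by Gaussian wave packets (cf.\ \cite{Folland}).

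\begin{lem}\label{garding}
If $p$ ranges over a bounded subset of $\cB(\bR^{3d})$, then
\[
\|\Op(p)\|_{L^2\to L^2}\le\sup_{x,\xi}|p(x,\xi,x)|+Ch .
\]
\end{lem}
\begin{proof}
Let $a(x,\xi)=p(x,\xi,x)$ and $g(x)=(\pi h)^{-d/4}e^{-|x|^2/2h}$. By Plancherel's theorem,
\[
Wf(z,\eta)=(2\pi h)^{-d/2}\int e^{-iy\cdot\eta/h}g(y-z)f(y)\,dy
\]
defines an isometry from $L^2(\bR^d)$ into $L^2(\bR^{2d})$. So $\|W^*aW\|\le\sup|a|$. With $\bar x=(x+y)/2$ we have
\[
g(x-z)g(y-z)=(\pi h)^{-d}\int e^{i(x-y)\cdot\zeta/h}e^{-(|z-\bar x|^2+|\zeta|^2)/h}d\zeta .
\]
Inserting this in the kernel of $W^*aW$ gives
\[
W^*aW=\Op(b(\bar x,\xi)),\qquad b(X)=\pi^{-d}\int_{\bR^{2d}}a(X+\sqrt h\,Y)e^{-|Y|^2}dY .
\]
(The integrals converge absolutely if $a$ has compact support in $\xi$; in general, cut off $a$ and pass to the limit.) The Gaussian is even, so Taylor's formula shows that $(b-a)/h$ is bounded in $\cB$. Also $p(x,\xi,y)-a(\bar x,\xi)=(x-y)\cdot r$ with $r$ bounded in $\cB$. Integration by parts gives $\Op((x-y)\cdot r)=ih\Op(\dv_\xi r)$. By Theorem 1.A, $\|\Op(p)-W^*aW\|\le Ch$.
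\end{proof}

\begin{thm}\label{stab}
Under Assumptions 2.2 and 2.3 there is $K\ge0$ such that $\|\cC(t,s)f\|\le e^{K\rho}\|f\|$ for $f\in\Co$ and $\rho\le\rho^*$.
\end{thm}
\begin{proof}
We have
\[
S(z,y)-S(z,x)=(x-y)\cdot\Phi/h,\qquad\Phi(x,z,y)=\int_0^1\Psi(z,q_\theta)\,d\theta .
\]
Write $w=w(x,z,y)$. Lemma \ref{phase} and \eqref{seg1} give
\[
\Sym\partial_z\Phi\ge c\,wI,\qquad|\partial^\alpha_{x,z,y}\Phi|\le C_\alpha w\quad(|\alpha|\ge1).
\]
Thus $z\mapsto\xi=\Phi$ is a local diffeomorphism which shrinks distances by at most a fixed factor. It is therefore injective with open and closed image, and so has a smooth inverse $z=z(x,\xi,y)$ on all of $\bR^d$.

Let $N=(\partial_z\Phi)^{-1}$. From $|N|\le C/w$ and $\partial N=-N(\partial\,\partial_z\Phi)N$ we get $|\partial^\alpha N|\le C_\alpha/w$ for all $\alpha$, by induction. Hence
\[
\partial_\xi z=N,\qquad\partial_xz=-N\partial_x\Phi,\qquad\partial_yz=-N\partial_y\Phi
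\]
are bounded in $\cB$ as functions of $(x,z,y)$. By the chain rule and induction, a family bounded in $\cB$ in the variables $(x,z,y)$ is therefore also bounded in $\cB$ in the variables $(x,\xi,y)$.

Take $0\le\chi\le1$ and apply this to $p=\chi_\epsilon(z)^2\det N$ for $0<\epsilon\le1$. The substitution $z\mapsto\xi$ gives
\begin{align*}
\|\chi_\epsilon\cC(t,s)f\|^2&=(2\pi h)^{-d}\iiint e^{i(x-y)\cdot\Phi/h}\chi_\epsilon(z)^2f(y)\overline{f(x)}\,dz\,dy\,dx\\
&=(\Op(p)f,f).
\end{align*}
For $x=y$ we have $\Phi=\Psi(z,x)$, so $0\le p(x,\xi,x)\le e^{Ch}$ by \eqref{P2}. Lemma \ref{garding} yields $\|\chi_\epsilon\cC(t,s)f\|^2\le(1+Ch)\|f\|^2$, uniformly in $\epsilon$. Fatou's lemma completes the proof.
\end{proof}

We extend $\cC(t,s)$ to $L^2$ by continuity. Formula \eqref{defC} remains valid for compactly supported $f\in L^2$, since such an $f$ is a limit in $L^1\cap L^2$ of functions in $\Co$.

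\section{Consistency of $\cC(t,s)$}
For the free particle, \eqref{defC} is the Fourier multiplier $e^{-ih|\xi|^2/2}$. Expanding the multiplier and writing $\nabla^2$ for the Laplacian, we get
\begin{equation}\label{free}
(2\pi ih)^{-d/2}\int e^{i|x-y|^2/2h}g(y)\,dy=g(x)+\frac{ih}2\nabla^2g(x)+O(h^2).
\end{equation}
This is uniform in $x$ and for $g$ in a bounded subset of $\Co$, because the error is at most $Ch^2\int|\xi|^4|\hat g(\xi)|d\xi$.

\begin{pro}\label{cons}
Suppose Assumptions 2.2 and 2.3. For $f$ in a bounded subset of $\Co$ and $\rho\le\rho^*$,
\[
\|\cC(t,s)f-f+i\rho H(s)f\|\le C\rho^2 .
\]
\end{pro}
\begin{proof}
Let the supports of the functions $f$ lie in $|y|\le R$. Integrating the first inequality of \eqref{P2} along the segment from $y$ to $x$, and using \eqref{seg1}, we find
\[
|\Psi(x,y)-\Psi(y,y)|\ge c|x-y|\,w(x,y).
\]
Since $\Psi(y,y)$ is bounded for $|y|\le R$, there is $R'>R+1$ such that $|\Psi|\ge c|x|\,w(x,y)$ for $|x|\ge R'$ and $|y|\le R$. In this region \eqref{P1} gives $|\partial_y^\alpha\Psi|\le C_\alpha|\Psi|$, and hence $|\partial_y^\alpha(\Psi/|\Psi|^2)|\le C_\alpha/|x|$, for all $\alpha$. Integrate by parts $d+2$ times in \eqref{defC}, using $e^{iS}=ih|\Psi|^{-2}\Psi\cdot\nabla_ye^{iS}$. This gives
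\[
|\cC(t,s)f(x)|\le Ch^{-d/2}(h/|x|)^{d+2}\qquad(|x|\ge R').
\]
So the region $|x|\ge R'$ contributes $O(\rho^2)$.

For $|x|\le R'$ apply \eqref{free} to $g=e^{i\Gamma(x,\cdot)}f$. At $y=x$, the definition of $\Gamma$, \eqref{lorentz} and $\tr B=0$ give
\begin{gather*}
\Gamma=-\rho V(s,x)+O(\rho^2),\\
\nabla_y\Gamma=-A(s,x)+O(\rho),\qquad\nabla_y^2\Gamma=-\dv A(s,x)+O(\rho).
\end{gather*}
Hence $g(x)=f-i\rho Vf+O(\rho^2)$ and $\nabla^2g(x)=(\nabla-iA)^2f+O(\rho)$, with the potentials taken at time $s$. Thus $\cC(t,s)f=f-i\rho H(s)f+O(\rho^2)$ uniformly for $|x|\le R'$.
\end{proof}

\section{Proof of Theorem \ref{main}}
Let $L=i\partial_t-H(t)$. Let $\cD$ be the space of compactly supported functions $\phi$ on $[0,T]\times\bR^d$ such that $\partial_x^\alpha\phi$ and $\partial_t\partial_x^\alpha\phi$ are continuous for all $\alpha$. They need not vanish at $t=0$ or $t=T$. The following lemma uses two classical devices, Galerkin's method (cf.\ \cite{LM}) and Friedrichs' mollifiers \cite{Friedrichs}.

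\begin{lem}\label{approx}
Suppose Assumption 2.1. For $f\in L^2$, $t_0\in[0,T]$ and $\epsilon>0$ there is $\phi\in\cD$ with
\[
\|\phi(t_0)-f\|+\int_0^T\|L\phi(t)\|\,dt<\epsilon .
\]
\end{lem}
\begin{proof}
We may assume $f\in\Co$. Choose $e_1=f,e_2,\ldots$ in $\Co$ so that every $e\in\Co$ is a $C^2$-limit of functions $e_k$ supported in a common ball. Let $P_n$ be the orthogonal projection onto the span of $e_1,\dots,e_n$. In this span solve
\[
i\dot u_n=P_nH(t)u_n,\qquad u_n(t_0)=f .
\]
Then $\|u_n(t)\|=\|f\|$. Consider the energy
\[
\mathcal E_n=((H+\gamma)u_n,u_n)=\frac1{2m}\|(\nabla-iA)u_n\|^2+((V+\gamma)u_n,u_n).
\]
Since $(Hu_n,\dot u_n)=i\|\dot u_n\|^2$ is imaginary, \eqref{A1} gives
\[
|\dot{\mathcal E}_n|\le\frac1m\|(\partial_tA)u_n\|\,\|(\nabla-iA)u_n\|+(|\partial_tV|u_n,u_n)\le C\mathcal E_n .
\]
So $\mathcal E_n(t)$ is bounded in $n$ and $t$. For $n\ge k$ the derivative of $(u_n,e_k)$ is $-i(u_n,He_k)$, which is also bounded in $n$ and $t$. By the Arzel\`a--Ascoli theorem, a subsequence of $u_n(t)$ converges weakly for every $t$ to a weakly continuous function $u(t)$. Passing to the limit in the integrated equation, and then from the $e_k$ to all $e\in\Co$, we obtain
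\begin{equation}\label{weak}
u(t_0)=f,\qquad\frac d{dt}(u,e)=-i(u,He),\qquad\|u\|+\|(\nabla-iA)u\|\le C .
\end{equation}

Take $\zeta\in\Co$ equal to $1$ near $0$, and put $\zeta_R=\zeta(\cdot/R)$ and $v=\zeta_Ru$. By \eqref{weak},
\[
2m\,Lv=2\nabla\zeta_R\cdot(\nabla-iA)u+(\nabla^2\zeta_R)u,\qquad\text{so}\quad\|Lv\|\le C/R\quad(R\ge1).
\]
For fixed $R$, the functions $v(t)$ are bounded in the Sobolev space $H^1$ and supported in a fixed ball. Let $F_\delta$ be convolution with a smooth probability density supported in $|x|\le\delta\le1$, and set $\phi=F_\delta v$. Then $\phi\in\cD$, by \eqref{weak} and the weak continuity of $u$. Write $H=-\nabla^2/2m+\beta\cdot\nabla+\beta_0$, so that
\[
L\phi=F_\delta Lv+[F_\delta,\beta]\cdot\nabla v+[F_\delta,\beta_0]v .
\]
The coefficients $\beta,\beta_0$ are locally Lipschitz in $x$, uniformly in $t$. Hence the last two terms are bounded pointwise by $C_R\delta\,F_\delta(|\nabla v|+|v|)$, and $\|L\phi\|\le C/R+C_R\delta$. Finally $\phi(t_0)=F_\delta f$ when $R$ is large. Choose first $R$ large and then $\delta$ small.
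\end{proof}

\noindent{\it Proof of (1) and (4).} Let $f\in L^2$ have compact support. By Fubini's theorem, the expression under the limit in \eqref{defK} is
\[
\cC(t,\tau_{\nu-1})\chi_\epsilon\cC(\tau_{\nu-1},\tau_{\nu-2})\chi_\epsilon\cdots\chi_\epsilon\cC(\tau_1,0)f .
\]
The multiplication operators $\chi_\epsilon$ are uniformly bounded and tend strongly to the identity. So the limit exists and
\begin{equation}\label{product}
\Kd(t,0)=\cC(t,\tau_{\nu-1})\cdots\cC(\tau_1,0).
\end{equation}
Theorem \ref{stab} now gives (1). The change of gauge adds $\psi(t,x)-\psi(0,x^{(0)})$ to the action in \eqref{defK}. This gives the formula in (4) for compactly supported $f$, and then for all $f$ by continuity. The relation between the limits will follow from (2).

\medskip\noindent{\it Proof of (2) and (3).} Let $\phi\in\cD$. We have $\partial_t\phi=-iH\phi-iL\phi$, and $t\mapsto H(t)\phi(t)$ is Lipschitz with values in $L^2$. Therefore Proposition \ref{cons} gives
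\[
\|\cC(t,s)\phi(s)-\phi(t)\|\le C_\phi\rho^2+\int_s^t\|L\phi\|\,d\tau .
\]
We add up these errors over the steps of $\Delta$, using \eqref{product} and Theorem \ref{stab}. For any $f\in L^2$ this yields
\begin{equation}\label{key}
\|\Kd(t,0)f-\phi(t)\|\le e^{KT}\Bigl(\|f-\phi(0)\|+\int_0^T\|L\phi\|\,d\tau+C_\phi T|\Delta|\Bigr).
\end{equation}
Choose $\phi_k$ by Lemma \ref{approx} with $t_0=0$ and $\epsilon=1/k$. Applying \eqref{key} to $\phi_j$ and $\phi_k$, and letting $|\Delta|\to0$, we get
\[
\|\phi_j(t)-\phi_k(t)\|\le e^{KT}(1/j+1/k).
\]
So $\phi_k$ converges in $C([0,T];L^2)$ to some $u$, with $u(0)=f$ and $Lu=\lim L\phi_k=0$ in the sense of distributions. By \eqref{key} again,
\[
\limsup_{|\Delta|\to0}\,\sup_t\|\Kd(t,0)f-u(t)\|\le2e^{KT}/k
\]
for every $k$. This proves (2) and the existence part of (3).

For uniqueness, let $u\in C([0,T];L^2)$ satisfy $Lu=0$ and $u(0)=0$. Cutting off and mollifying a test function in time gives
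\[
(u(t_0),\phi(t_0))=i\int_0^{t_0}(u,L\phi)\,dt\qquad(\phi\in\cD,\ 0\le t_0\le T).
\]
By Lemma \ref{approx} we can let $\phi(t_0)\to u(t_0)$ while $\int_0^T\|L\phi\|dt\to0$. Hence $u(t_0)=0$. \qed

\section{Proof of Theorem \ref{neg}}
Here $s=0$, $\rho=t$ and $\nu=1$, so that $\Kd(t,0)=\cC(t,0)$. From \S\S4 and 5 we use only \eqref{lorentz}, \eqref{divG} and \eqref{free}, which need none of Assumptions 2.1--2.3.

\medskip\noindent{\it Proof of (1).} Fix $v\in\bR^d$ and a real $\varphi\in\Co$, and let $f(y)=e^{iv\cdot y/h}\varphi(y)$. Complete the square in \eqref{defC} and apply \eqref{free}. With $x=y+v$ we obtain, locally uniformly in $y$,
\begin{align*}
|\cC(t,0)f(x)|^2&=\Bigl|\Bigl(1+\frac{ih}2\nabla_y^2\Bigr)\bigl(e^{i\Gamma(x,y)}\varphi(y)\bigr)\Bigr|^2+O(h^2)\\
&=\varphi^2-h\bigl(\nabla_y\Gamma\cdot\nabla(\varphi^2)+\varphi^2\nabla_y^2\Gamma\bigr)+O(h^2).
\end{align*}
The derivatives of $\Gamma$ are taken with $x$ fixed, and then evaluated at $(y+v,y)$. The divergence of $y\mapsto(\nabla_y\Gamma)(y+v,y)$ is $\nabla_y^2\Gamma+\dv_x\nabla_y\Gamma$. Integrating by parts over a ball which contains the support of $\varphi$, we get
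\[
\|\cC(t,0)f\|^2\ge\int\varphi^2\bigl(1+h\,(\dv_x\nabla_y\Gamma)(y+v,y)\bigr)dy-O(h^2).
\]
Let $\Lambda(y,v)$ be the integral in \eqref{nec}. By \eqref{lorentz} and \eqref{divG}, $\dv_x\nabla_y\Gamma=\Lambda(y,v)+O(h)$ on the support of $\varphi$. On the other hand, \eqref{bound} gives
\[
\|\cC(t,0)f\|^2\le\bigl(1+2mKh+O(h^2)\bigr)\|\varphi\|^2 .
\]
Letting $h\to0$ we find $\int\varphi^2\Lambda\,dy\le2mK\int\varphi^2dy$ for every $\varphi$, so $\Lambda\le2mK$. Since $\Lambda(y+v,-v)=-\Lambda(y,v)$, \eqref{nec} follows.

\medskip\noindent{\it Proof of (2).} We have $E=-2x$, and $A$ is static and bounded with all its derivatives. So the hypotheses listed in Remark \ref{compare} hold with $M=0$ and (b).

We use a test function of Knapp type. Put $\kappa=1/h+t/3$, and take $t$ so small that $\kappa\ge2$. For $|x_1|,|y_1|\le1$ the mean of $a$ over the segment is
\[
\bar a=(x_1^2+x_1y_1+y_1^2)/3\in[0,1].
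\]
Up to a function of $x$ and a function of $y$, the action is then $-\kappa\,x\cdot y+(x_2-y_2)\bar a$. Substitute $x_2=3\kappa+r$. The terms $\mp\kappa x_1y_1$ cancel, and we are left with
\[
S(x,y)=S_1(x)+S_2(y)+\sigma,\qquad\sigma=-\kappa ry_2+(r-y_2)\bar a,
\]
where $S_1$ and $S_2$ are real polynomials.

Let $Q=[-1,1]\times[-\frac12\kappa^{-1/2},\frac12\kappa^{-1/2}]$, of area $|Q|=2\kappa^{-1/2}$. For $y\in Q$ and $x\in Q+(0,3\kappa)$ we have $|\sigma|\le\frac14+\kappa^{-1/2}\le1$. Take $f=e^{-iS_2}\varphi$, where $\varphi\in\Co$ is supported in $Q$, $0\le\varphi\le1$ and $\int\varphi\ge|Q|/2$. Then
\[
|\cC(t,0)f(x)|\ge\frac{\cos1}{4\pi h}\,|Q|\qquad\bigl(x\in Q+(0,3\kappa)\bigr),
\]
while $\|f\|\le|Q|^{1/2}$. Therefore $\|\cC(t,0)f\|/\|f\|\ge c|Q|/h\ge c't^{-1/2}$.

If the convergence described in the statement held, then $\cC(1/n,0)f$ would be bounded as $n\to\infty$ for every $f\in L^2$. By the uniform boundedness principle, this contradicts the estimate just proved. \qed

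\end{document}
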